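# Covering graphs by k shortest paths: fixed-parameter tractability and an approximation scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The k-Geodesic Center problem asks for k shortest paths that minimise the largest distance from a vertex to their union. Deciding whether the optimum is 0 is the Isometric Path Cover problem. We prove that Isometric Path Cover is fixed-parameter tractable in k, answering a question of Dumas, Foucaud, Perez and Todinca. We also prove that, for every fixed k, k-Geodesic Center has a polynomial-time approximation scheme on all edge-weighted graphs, answering questions of Chakraborty and Vaxès. The exponent of the scheme is optimal up to a factor O(log k) under the Exponential Time Hypothesis (ETH). Both algorithms use a tight O(k log k) bound on the treewidth of graphs covered by k shortest paths.

## 1. Introduction

Graphs are finite and undirected. The input graph G = (V,E) is connected, has n ≥ 2 vertices, and is unweighted unless stated otherwise. A *geodesic* is a shortest path, possibly a single vertex. We write d for distance and B(v,r) for a closed ball. In asymptotic bounds, log k means log₂(k+1).

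The *radius* of a family of paths, for a set T ⊆ V of *clients*, is the largest distance from a client to the nearest vertex on the paths. **k-Geodesic Center** asks for at most k geodesics of minimum radius OPT. By default T = V. **Isometric Path Cover** asks whether OPT = 0, in which case we call G *k-coverable*.

### Previous results

*Exact covering.* Dumas, Foucaud, Perez and Todinca [12] showed that Isometric Path Cover is fixed-parameter tractable (FPT) in k when the 2k endpoints are given. Enumerating the endpoints gives time f(k)n^{2k+O(1)}. Whether the problem itself is FPT was left open in [12] and is restated as open in [1]. The same question for partitions into k geodesics is listed as open in [9]. Bounded width does not suffice, since the partition problem is W[1]-hard parameterized by pathwidth [6].

*Approximation.* For k = 1, Dragan and Leitert [11] gave a 2-approximation and an exact n^{O(OPT+1)}-time algorithm. For k = 1 there is also an approximation scheme parameterized by the feedback vertex number [2]. Chakraborty and Vaxès [7] gave an additive O(δ)-approximation for all k on δ-hyperbolic graphs, and proved NP-hardness for every fixed k. They asked for a constant-factor approximation for k ≥ 2 in general graphs, for an approximation scheme even for k = 1 in planar graphs, and about weighted graphs.

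*Structure.* Chen et al. [9], using [5], proved that k-coverable graphs have treewidth O(k²) and pathwidth O(k³). They gave examples of treewidth Ω(k log k). For positive radius, Hatzel and Pilipczuk [14] obtained coarse path decompositions of width k^{O(k)}.

### New results

**Theorem 1.** Isometric Path Cover can be solved deterministically in time 2^{O(k⁴ log k)} n^{O(1)}. The same holds for partitioning V, covering E, or partitioning E into at most k geodesics. Strong Geodetic Set is also FPT in k.

Strong Geodetic Set asks for at most k vertices, and one geodesic between each two of them, such that these geodesics cover V.

**Theorem 2.** Given a graph with positive rational edge lengths, any client set, an integer k and ε ∈ (0,1], one can find at most k geodesics of radius at most (1+ε)OPT, deterministically, using n^{O((k log k)/ε)} arithmetic operations.

The next theorem shows that Theorem 1 does not extend to radius 1, even approximately, and that the running time in Theorem 2 is nearly optimal.

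**Theorem 3.** The following hold for unweighted graphs with T = V.

- **(a)** For every fixed η > 0, distinguishing OPT ≤ 1 from OPT > n^{1−η} is NP-hard, and W[2]-hard parameterized by k. Under ETH it cannot be done in time f(k)n^{o(k)}.
- **(b)** Approximating OPT within additive error δ/3 on δ-hyperbolic graphs is NP-hard. Thus the error in [7] has the optimal order.
- **(c)** For all k ≥ 1 and q ≥ 2, Set Cover with budget kq reduces in polynomial time to approximating k-Geodesic Center within a factor 1 + 1/(q+1). Hence, under ETH, no approximation scheme runs in time f(k,ε)n^{o(k/ε)}.

Finally, we match the treewidth lower bound of [9].

**Theorem 4.** Every k-coverable graph has treewidth O(k log k).

The difficulty in Theorem 1 is that a dynamic program cannot afford to remember where a path began, yet it must check that the path is shortest. We construct a sequence of successively finer partitions of V. Along any two geodesics, each part has only a few partners on which d(x,y) fails to split as a function of x plus a function of y. Once the distance splits, the two ends of a path can be handled independently. Until then, the part containing one end leaves few choices for the other. This way of organising the computation is inspired by Guillemot and Marx [13] and by twin-width [3].

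## 2. Treewidth

A *chain* in a pseudometric space is a sequence v₁,…,v_q such that d(v_i,v_{i+1}) ≥ 1 for all i and d(v₁,v_q) = Σ_i d(v_i,v_{i+1}). Distances then add up along every stretch of the chain. We use the following fact repeatedly.

(∗) A set of diameter at most r meets a chain within a stretch of length at most r, and hence in at most r+1 points.

**Lemma 5.** Let λ ≥ 1. Let H be a graph on a finite pseudometric space that is partitioned into m chains. Suppose that every edge either joins consecutive points of a chain (a *chain edge*) or joins points at distance at most λ. Then H has treewidth O(λm log m).

*Proof.* A *bramble* is a family of connected vertex sets, any two of which intersect or are joined by an edge. By Seymour and Thomas [17], if every bramble has a hitting set of size at most b, then the treewidth is less than b.

Fix a bramble. Let S be a member of smallest diameter in the pseudometric. Let o ∈ S and r = max(λ, diam S).

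*Step 1: a ball with few neighbours.* Choose ρ uniformly in [r,2r] and let U = B(o,ρ). Let N(U) be the set of vertices outside U with a neighbour in U. Each v ∈ N(U) satisfies ρ < d(o,v) ≤ ρ+λ or is the outer end of a chain edge leaving U.

Vertices of the first kind lie in B(o,3r), which has at most 7mr points by (∗). Each point is of the first kind with probability at most λ/r.

A chain edge of length e leaves U with probability at most e/r. On each chain, all but two of the edges that can leave U lie between the first and last points of the chain in B(o,2r). That stretch has length at most 4r.

The expected size of N(U) is therefore at most 7λm + 6m. Fix ρ with |N(U)| ≤ 13λm. Since S ⊆ U, every member of the bramble that avoids N(U) is contained in U.

If r = λ, then |U| ≤ 5λm and U ∪ N(U) is the required hitting set. So assume that r = diam S.

*Step 2: breaking up the ball.* We use the random partition of Calinescu, Karloff and Rabani [4]. Let Z ⊆ U be a maximal set with pairwise distances greater than r/6. By (∗), |Z| ≤ 25m. Choose τ uniformly in [r/6,r/3] and, independently, a uniformly random order of Z. Assign each point of U to the first point of Z within distance τ. This partitions U into clusters of diameter at most 2r/3.

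Let X ⊆ U have diameter at most e. List Z as z₁, z₂, … by increasing distance from X. Suppose that X is split between clusters, and let z_j be the first point in the random order with d(z_j,X) ≤ τ. Then d(z_j,X) ≤ τ < d(z_j,X)+e, and z_j precedes z₁,…,z_{j−1} in the random order. Therefore

Pr[X is split] ≤ (6e/r) Σ_{j ≤ 25m} 1/j.

Let Y contain every v ∈ U for which B(v,λ) ∩ U is split, and one end of every split chain edge inside U. By (∗), |U| ≤ 5mr and the chain edges inside U have total length at most 4mr. So some outcome has |Y| = O(λm log m).

No edge of H[U] − Y joins different clusters. A member of the bramble avoiding N(U) ∪ Y would thus lie in one cluster and have diameter less than r. This contradicts the choice of S, so N(U) ∪ Y is a hitting set. ∎

*Proof of Theorem 4.* Take disjoint copies of the k covering geodesics, with distances inherited from G, and join any two points at distance at most 1. This graph contains a copy of G. Apply Lemma 5 with λ = 1. ∎

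## 3. Distances in a k-coverable graph

In this section V is covered by geodesics Q₁,…,Q_k. They are used only in the analysis. For every v and r,

|B(v,r)| ≤ k(2r+1). (1)

In particular, all degrees are at most 3k. Put p = (13k)^k.

### 3.1 Distances along a geodesic

The next lemma is a variant of the path-counting arguments in [12] and [9].

**Lemma 6.** Let o ∈ V. At most p vertices lie at any given distance from o. Every geodesic P can be partitioned into at most p subpaths on each of which d(o,·) is strictly monotone.

*Proof.* Let f = d(o,·). Call a path *ascending* if f increases by 1 at each step. We first cover V by at most p ascending paths.

Identify the vertices of Q_j with consecutive integers. For σ ∈ {−1,1}, the function y ↦ σy − f(y) is monotone on Q_j. Its level sets are subpaths, which we call *σ-runs*. They are the maximal subpaths of Q_j that ascend in direction σ.

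Let A be any ascending path. Let X be the set of y ∈ Q_j that have a neighbour u on A with f(y) = f(u)+1. If X is nonempty, let y₀ minimise f on X. For y ∈ X, there is a walk from y₀ to y along A of length f(y) − f(y₀) + 2. Hence

f(y) − f(y₀) ≤ |y − y₀| ≤ f(y) − f(y₀) + 2.

So X is covered by six runs, three of each sign.

An ascending subpath of Q_j that starts in a σ-run either stays in that run, or starts at its lowest vertex and follows the (−σ)-run through that vertex. Thus there are at most twelve runs such that every ascending subpath of Q_j starting in X lies in one of them. Over all j we obtain at most 12k runs, the *successors* of A.

For v ≠ o, take an ascending path from o to v. Let w be its first vertex after o, and choose Q_j containing w. Let w′ be the last vertex of the path on Q_j. Replace the part from w to w′ by the corresponding subpath of Q_j. The length is unchanged, so the path still ascends. Repeat on the part after w′, which avoids Q_j.

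After o, the resulting path consists of at most k subpaths of the Q_j, joined by single edges. So v lies on a run obtained from the one-vertex path o by taking successors at most k times. This covers V by at most Σ_{i=0}^{k} (12k)^i ≤ p ascending paths.

An ascending path has at most one vertex at each distance from o, which proves the first claim. If an ascending path meets P, let u and u′ be the first and last common vertices along P. Then |f(u) − f(u′)| = d(u,u′), so f is strictly monotone on P between u and u′. These at most p subpaths cover P, and can be trimmed to a partition. ∎

For a nonempty set S, the *profile* of a vertex y on S is the function x ↦ d(x,y) − d(S,y), for x ∈ S.

**Lemma 7.** Let ℓ be a positive integer and let S be a nonempty set of diameter less than ℓ. Every geodesic P can be partitioned into at most p² subpaths, each of which has length at most 2ℓ or consists of vertices with the same profile on S.

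*Proof.* Pick o ∈ S and let Z = {z : d(o,z) = ℓ}. By Lemma 6, |Z| ≤ p.

If P has vertices at distance less than ℓ from o, take the subpath from the first to the last of them as one piece. Its length is at most 2ℓ. Cut the rest of P at all the cuts that Lemma 6 gives for the functions d(z,·), z ∈ Z. There are at most p(p−1)+3 ≤ p² pieces in total.

Consider a piece other than the one set aside. Every path from S to this piece meets Z. So for x ∈ S and y in the piece,

d(x,y) = min_{z∈Z} ( d(x,z) + d(z,y) ).

Along the piece, each d(z,·) has constant slope +1 or −1. If all these slopes agree, the formula shows that the profile of y is constant. Otherwise some difference d(z,·) − d(z′,·) has constant slope 2. Its absolute value is at most d(z,z′) ≤ 2ℓ, so the piece has length at most 2ℓ. ∎

### 3.2 A sequence of partitions

Korhonen's algorithm [15] finds a tree decomposition of width at most 2t+1 in time 2^{O(t)}n, provided the treewidth is at most t. By Theorem 4, we can thus compute a tree decomposition of G with bags of size at most b = O(k log k). Put

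c = 12kb and h = 1 + log₂ n.

We use the standard fact that, for any nonnegative vertex weights, deleting a suitable bag leaves components of at most half the total weight each [10].

We define connected vertex sets, called *blocks*, recursively. The set V is a block. Given a block C with |C| ≥ 2, restrict the tree decomposition to G[C] and apply the standard fact twice. First use unit weights. Then weight each vertex by its number of edges to V∖C. Let X ⊆ C be the union of the two bags. The *children* of C are the singletons of X and the components of G[C] − X. They are blocks.

Blocks have the following properties.

- At most 6kb = c/2 edges join different children of C, because each such edge meets X. As C is connected, it has at most c children.
- At most c edges leave any block. This is clear for singletons. By induction, a component inherits at most c/2 leaving edges from its parent and gains at most c/2 more.
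- A child has at most half as many vertices as its parent. So each vertex belongs to at most h blocks.

Let 𝒫₀ = {V}. Obtain 𝒫_{j+1} from 𝒫_j by replacing a **largest** block by its children. The sequence ends with the partition 𝒫_M into singletons, where M < n.

**Lemma 8.** Let ℓ be the largest size of a block of 𝒫_j. Every ball of radius 2ℓ meets at most 7khc blocks of 𝒫_j.

*Proof.* Assume j > 0. The parent of each block of 𝒫_j was a largest block when it was split, so it has at least ℓ vertices. If the block meets B(v,2ℓ), then its parent, being connected, has at least ℓ vertices in B(v,3ℓ). By (1) this ball has at most 7kℓ vertices, and each lies in at most h blocks. So there are at most 7kh such parents. Each has at most c children. ∎

### 3.3 Distances split between most pairs of blocks

Call nonempty sets S and S′ *separable* if all vertices of S′ have the same profile g on S. We then say that S′ *induces* g on S. Equivalently, there are functions g on S and g′ on S′, each with minimum 0, such that

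d(x,y) = d(S,S′) + g(x) + g′(y) for all x ∈ S and y ∈ S′. (2)

So separability is symmetric, and S induces g′ on S′.

Separability is also *hereditary*. Nonempty subsets U ⊆ S and U′ ⊆ S′ are separable, and U′ induces g|_U − min_U g on U.

Put D = 15khcp², which is at most 2^{O(k log k)} log n.

**Proposition 9.** Let P and P′ be geodesics, and let C ∈ 𝒫_j meet P. Consider the blocks C′ ∈ 𝒫_j that meet P′.

- **(a)** For at most D of them, C ∩ P and C′ ∩ P′ are not separable.
- **(b)** For the others, the sets C′ ∩ P′ induce at most D distinct profiles on C ∩ P.

*Proof.* Let ℓ be the largest size of a block of 𝒫_j. Blocks are connected, so all blocks of 𝒫_j have diameter less than ℓ. Partition P′ by Lemma 7, with S = C ∩ P.

Call C′ *exceptional* if it has a vertex within distance 2ℓ of an end of a piece. By Lemma 8 there are at most 14khcp² exceptional blocks.

Suppose that C′ is not exceptional. Then it meets no piece of length at most 2ℓ. Nor can it meet two pieces: two of its vertices on P′ are less than ℓ apart, and an end of a piece would lie between them. So C′ ∩ P′ lies in a single piece of constant profile. This proves (a).

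The non-exceptional blocks induce at most p² profiles in total, and each exceptional block contributes at most one more. This proves (b). ∎

## 4. Proof of Theorem 1

In each of the problems, a yes-instance with k paths is k-coverable. We may therefore assume that G is k-coverable. On a general input, run the algorithm below for the claimed amount of time, and answer no unless it produces a valid solution.

### 4.1 Reformulation

Introduce 2k *tokens* s₁,t₁,…,s_k,t_k. The tokens s_i and t_i are partners, and ā denotes the partner of a.

A *configuration* places each token a at a vertex x_a and gives each edge e a label φ(e) ⊆ {1,…,k}. Let F_i = {e : i ∈ φ(e)}. A vertex v is *satisfied* if the following hold.

1. For each i, the number of edges of F_i at v, plus the number of the tokens s_i, t_i at v, is even.
2. The vertex v carries a token or meets an edge with a nonempty label.

The *excess* of a configuration is

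Σ_e |φ(e)| − Σ_i d(x_{s_i}, x_{t_i}).

If all vertices are satisfied, condition 1 implies that F_i contains a path from x_{s_i} to x_{t_i}. So the excess is nonnegative. It is zero exactly when every F_i is the edge set of a geodesic between its two tokens. By condition 2, these geodesics cover V. It therefore suffices to minimise the excess subject to all vertices being satisfied.

The algorithm uses only the fact that satisfaction of v is a polynomial-time test on the tokens and edge labels at v. We obtain the other problems by adding such a test, trying each smaller value of k as well.

- *Vertex partition:* exactly one index i occurs among the tokens and labels at v.
- *Edge cover or edge partition:* every label at v has size at least 1, or exactly 1, respectively.
- *Strong Geodetic Set with k terminals:* use k(k−1)/2 paths, and group their tokens by the terminal they represent. Require the set of tokens at v to be empty or exactly one group.

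### 4.2 Assigning a geodesic to each token

As in [18], cover V greedily by repeatedly taking a geodesic with the most uncovered vertices. To find it, solve a heaviest-path problem in the breadth-first acyclic digraph of each start vertex. Each step covers at least a 1/k fraction of the uncovered vertices, so at most 1 + k ln n geodesics are chosen.

For each token a, guess a chosen geodesic P_a that contains x_a. There are at most (1 + k ln n)^{2k} guesses. Fix one. It restricts only the positions of the tokens, not the routes of the paths.

### 4.3 Tasks

Compute the partitions 𝒫₀,…,𝒫_M of Section 3.2. A *task* consists of the following data.

- A level j and a nonempty family 𝒞 ⊆ 𝒫_j.
- A label for every edge that leaves a block of 𝒞.
- A set A of tokens and, for each a ∈ A, a block C_a ∈ 𝒞 such that S_a := C_a ∩ P_a is nonempty.
- A set I of *open* indices i, each with s_i, t_i ∈ A. The tokens of A whose index is not in I are *closed*.
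- For each closed token a, a function g_a on S_a. It must be induced by C′ ∩ P_ā for some block C′ ∈ 𝒫_j such that C′ ∩ P_ā and S_a are separable. The block C′ is not recorded.

The *value* of the task is the minimum of

Σ_{e inside a block of 𝒞} |φ(e)| − Σ_{i∈I} d(x_{s_i},x_{t_i}) − Σ_{a closed} g_a(x_a).

The minimum is over positions x_a ∈ S_a, for a ∈ A, and labels of the edges inside blocks of 𝒞, such that all vertices of these blocks are satisfied. The value is +∞ if there is no such choice.

We want the value of the task with j = 0, 𝒞 = {V} and all indices open. Two operations simplify a task.

**Closing.** Suppose that i is open and S_{s_i}, S_{t_i} are separable. Remove i from I and give its two tokens the functions from (2). The old value equals the new value minus d(S_{s_i},S_{t_i}).

**Factoring.** Form a graph on 𝒞 by joining C_{s_i} to C_{t_i} for every open i. Each component defines a task, and the old value is the sum of their values. Indeed, all edges leaving blocks have fixed labels, so no constraint and no term of the objective involves variables from two components.

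Call a task *reduced* if no index can be closed and its graph is connected. By closing as long as possible and then factoring, we express any value, in polynomial time, as a known constant plus a sum of values of reduced tasks at the same level.

### 4.4 The recursion

Consider a reduced task at level j.

If j = M, all blocks are singletons. Singletons are separable, so no index is open and 𝒞 consists of one vertex. All the g_a vanish. The value is 0 if that vertex is satisfied, and +∞ otherwise.

If j < M, let C* be the block that is split to form 𝒫_{j+1}. If C* ∉ 𝒞, just increase j. Otherwise replace C* in 𝒞 by its children, and try all ways to

- label the edges between different children, and
- send each token a with C_a = C* to a child that meets P_a.

There are at most 2^{kc}c^{2k} choices. For each choice and each closed token a, restrict g_a to the new set S_a and subtract its minimum μ_a on that set. The old value is the minimum, over all choices, of

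(value of the new task) + Σ_{e newly labelled} |φ(e)| − Σ_{a closed} μ_a.

In both cases the new data form a task at level j+1. The requirement on g_a persists because separability is hereditary: if the witnessing block C′ was C*, replace it by any child that meets P_ā.

Express each new value through reduced tasks and evaluate those recursively, storing every computed value. Storing the minimising choices also yields an optimal configuration.

### 4.5 Counting reduced tasks

A reduced task without tokens has one block, so there are at most n²·2^{kc} such tasks. In every other reduced task each block holds a token, so there are at most 2k blocks. Such a task is specified as follows.

1. Choose A, I, and which tokens share a block. There are 2^{O(k log k)} choices.
2. Choose j and the block of one token. There are at most n² choices.
3. Choose the other blocks along a spanning tree of the task's graph. No open index can be closed, so Proposition 9(a) leaves at most D choices for each block.
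4. Choose the functions g_a. Proposition 9(b) leaves at most D choices for each.
5. Label the at most 2kc leaving edges. There are at most 2^{2k²c} choices.

Recall that c = O(k² log k) and D ≤ 2^{O(k log k)} log n. Including the guesses of Section 4.2, the running time is

2^{O(k⁴ log k)} (log n)^{O(k)} n^{O(1)}.

Since (ln n)^q ≤ q!·n for every positive integer q, this is 2^{O(k⁴ log k)} n^{O(1)}. ∎

## 5. Proof of Theorem 2

Now G has positive edge lengths and T is arbitrary. We may assume k < n.

We use iterative compression [16]. Points sampled from a known solution and from an unknown optimal solution together form a graph of small treewidth. The algorithm cannot construct this graph, but it can enumerate descriptions of all the relevant small separations.

**Lemma 10.** Let R > 0, and suppose we are given at most k+1 geodesics of radius at most 2R for T. There is an algorithm using n^{O((k log k)/ε)} operations that either fails or returns at most k geodesics of radius at most (1+ε)R. It does not fail if OPT ≤ R.

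*Proof.* To *sample* a geodesic, take its first vertex, and then repeatedly take the first later vertex at distance at least εR from the last one taken. Every vertex of the geodesic is within εR of a sample point. Sample points from different geodesics are regarded as distinct objects.

Call the sample points of the given geodesics *anchors*. Assign each client to a nearest anchor, which is within distance 3R.

**The algorithm.** A *state* is a pair (A,J), where A is a set of anchors and J is a multiset of ordered pairs of vertices. A *witness* for it consists of a u–v geodesic for each (u,v) ∈ J, such that all clients assigned to A are within (1+ε)R of these geodesics. We derive states by three rules, where + denotes multiset union.

- **(R1)** Derive (A,J) if every client assigned to A is within (1+ε)R of a vertex occurring in J.
- **(R2)** From (A,J) and (A′,J′), derive (A ∪ A′, J + J′).
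- **(R3)** From (A, J + {(u,v),(v,w)}), where d(u,v) + d(v,w) = d(u,w), derive (A, J + {(u,w)}).

Every derived state comes with a witness. Take arbitrary geodesics in (R1), a union in (R2), and a concatenation in (R3).

A *break* of A is a pair of consecutive anchors of which exactly one lies in A. Let b = O((k log k)/ε) be the bound on bag size that Lemma 5 gives for at most 2k+1 chains and λ = 10/ε. Call a state *small* if A has at most 2b breaks and |J| ≤ 2(b+k).

The set A is determined by its breaks and by whether it contains the first anchor of each given geodesic. So there are n^{O(b+k)} small states. Compute their closure under the rules, using only small states and keeping one witness for each. If some derived state contains all anchors and has |J| ≤ k, return its witness. Otherwise fail. This takes n^{O(b+k)} operations.

It remains to show that the algorithm succeeds when OPT ≤ R.

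**An auxiliary graph.** Sample the geodesics of an optimal solution, and call these points *waypoints*. For an anchor a, let W_a be the set of waypoints within 5R of a. Every client assigned to a is within (1+ε)R of some waypoint, and that waypoint belongs to W_a.

Let H have the anchors and waypoints as vertices. Join consecutive points of each sample, and all pairs at distance at most 10R. After dividing distances by εR, Lemma 5 gives a tree decomposition of H with bags of size at most b.

We define two kinds of *items*. Each anchor a is an item with *support* {a} ∪ W_a. Each pair u,v of consecutive waypoints is an item, called a *link*, with support {u,v}. Every support is a clique of H, so it lies in a bag. By duplicating bags, we may assume that the tree is rooted, that each node has at most two children, and that each item is assigned to its own leaf, whose bag contains its support.

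**A state for each node.** For a node x, let F_x be the set of items assigned to leaves of its subtree. Let A_x be the set of anchors in F_x. Let Γ_x be the graph whose vertices are the waypoints in the supports of items of F_x, and whose edges are the links in F_x. Its components are paths, directed as in the samples.

Call a waypoint *active at x* if it lies both in the support of an item of F_x and in the support of an item outside F_x. Active waypoints belong to the bag of x.

Cut each component of Γ_x at its active interior vertices, with consecutive pieces sharing the cut vertex. An isolated vertex is a piece by itself. Let J_x consist of the pairs (first vertex, last vertex) of all pieces.

The pieces have distinct first vertices, and each of these is active or is the first point of a sample. Hence |J_x| ≤ b+k.

Next, suppose a ∈ A_x and a′ ∉ A_x form a break. Then a occurs in a bag of the subtree, a′ occurs in a bag outside it, and some bag contains both. So one of them lies in the bag of x. Hence A_x has at most 2b breaks.

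**Each state (A_x,J_x) is derived.** At a leaf, use (R1). At a node with one child, the state does not change.

Suppose x has children y and z. Rule (R2) gives the small state (A_x, J_y + J_z).

If w is isolated in Γ_y and also belongs to Γ_z, then w is active at z. It is therefore an end of a piece at z, and (R3) absorbs the pair (w,w) into that piece. Do the same with y and z exchanged, keeping one copy of (w,w) when w is isolated in both graphs. The remaining trivial pairs correspond exactly to the isolated vertices of Γ_x.

The nontrivial pieces at y and z partition the links of F_x. Each lies within one piece at x, because a waypoint of Γ_y that is active at x is active at y, and likewise for z. Distances add along a sample, so (R3) joins these pieces to give J_x.

At the root, all anchors and links are present and no waypoint is active. So the root state contains all anchors and has at most k pairs. ∎

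To prove Theorem 2, fix R > 0 and insert the clients one at a time. Maintain at most k geodesics of radius at most (1+ε)R ≤ 2R for the clients inserted so far. To insert a client, add it as a one-vertex geodesic and apply Lemma 10. If OPT ≤ R, no call fails.

Run this procedure with R equal to each positive distance in G, and also with R equal to one third of the smallest positive distance. Return the best solution found. If OPT > 0, one run has R = OPT. If OPT = 0, the additional run gives a radius below the smallest positive distance, and hence radius 0. ∎

Two exact results follow.

- In a weighted graph, one can decide whether k geodesics cover a given terminal set in n^{O(k log k)} operations.
- In an unweighted graph, for an integer R, one can decide whether OPT ≤ R in time n^{O((R+1)k log k)}, by taking ε = 1/(R+1).

## 6. Proof of Theorem 3

Set Cover with budget s and input size N is NP-hard, and W[2]-hard parameterized by s. Under ETH it has no f(s)N^{o(s)}-time algorithm [8, 10]. We assume that the universe is nonempty and that every element lies in some set.

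Both reductions use the following observation. Suppose a graph has 2k pendant paths of length L, and k geodesics have radius less than L. Each pendant path must be entered beyond its attachment vertex, and a path that enters it has an end there. So each of the k geodesics has its ends in two different pendant paths.

### Parts (a) and (b)

Add a new element and a new set S₀ containing only that element. Put k = s+1. The new instance, with budget k, is equivalent to the old one. Number its elements 1,…,u and fix L ≥ 5. Build a graph as follows.

- For each set S, take a path with vertices (S,y), 0 ≤ y ≤ 2Lu. Call it the *track* of S.
- Join (S,y) to (S′,y) whenever y is a multiple of 2L.
- For 2L(e−1) < y < 2Le, join (S,y) to (S′,y) if the element e belongs to both sets or to neither.
- Join a new vertex α to all (S,0), and a new vertex ω to all (S,2Lu).
- Attach k pendant paths of length L at α, and another k at ω.

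The shortest α–ω paths are exactly those that follow a single track.

Suppose k sets, with repetitions allowed, cover the universe. They include S₀ and an old set. So for each element, one chosen set contains it and another does not. Extend their tracks to the tips of distinct pendant paths. Every vertex is on or adjacent to one of these geodesics, so OPT ≤ 1.

Conversely, suppose OPT < L. By the observation, each geodesic of an optimal solution either avoids all tracks or follows exactly one. Take an element e and a set S containing it. Every vertex at distance less than L from (S, 2Le−L) lies on the track of a set containing e. So the tracks used by the solution give a cover by at most k sets.

Thus OPT ≤ 1 for yes-instances and OPT ≥ L for no-instances. Since n ≤ L·N^{O(1)}, taking L to be a sufficiently large fixed power of N gives L > n^{1−η}. This proves (a).

For (b), recall that a graph is δ-hyperbolic if, for any four vertices, the two largest of the three sums of distances over their pairings differ by at most 2δ. Identifying all track vertices with the same y turns our graph into a tree. This decreases each distance by at most 2L+1, since one can change tracks at the nearest multiple of 2L. In a tree the two largest sums are equal, so our graph is δ-hyperbolic for δ = 2L+1. As 1 + δ/3 < L, an additive error of δ/3 distinguishes the two cases.

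### Part (c)

This construction is in the spirit of the W[2]-hardness proof for one path in [11].

Build k gadgets. Gadget i has q layers, each containing one copy of every set. Consecutive layers are completely joined. A vertex α_i is joined to the whole first layer, and a vertex ω_i to the whole last layer. Attach a pendant path of length q+1 at each α_i and each ω_i.

Add one vertex for each element e. Join it to every copy of every set containing e by a separate path of length q, called a *connector*.

A shortest α_i–ω_i path has length q+1 and contains one arbitrary set copy from each layer. A shortest path between attachment vertices of different gadgets has length 2q+2 and contains exactly two set copies.

Suppose kq sets cover the universe. Choose k geodesics from tip to tip, one in each gadget, that together visit a copy of each of these sets. Every set copy is within distance 1 of these paths. So every interior vertex of a connector is within distance q. Every element is within distance q as well. Hence OPT ≤ q.

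Conversely, suppose OPT ≤ q. By the observation, each geodesic of an optimal solution joins two pendant paths. So the solution visits at most kq set copies. The vertices within distance q of an element e are exactly those on its connectors. A path that meets one of these connectors, and has both ends in pendant paths, contains a copy of a set containing e. So the visited sets cover the universe.

Finally, (1 + 1/(q+1))q < q+1, so the approximation decides whether OPT ≤ q. ∎
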